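\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{mainremark}[maintheorem]{Remark}

\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cU{\mathcal U}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\mop}{\mathrm{mp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}

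\title{Existence of unitary structure for fusion categories with unitarizable generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a fusion or multifusion category is unitarizable as soon as it is generated by unitarizable subcategories. As a consequence, every fusion category has a largest unitarizable subcategory, unitarizability is preserved by arbitrary extensions, and a semisimple Hopf algebra which is an extension of Kac algebras, or is generated by Kac subalgebras, is a Kac algebra. For categories with infinitely many simple objects and a dimension function, the only obstruction to such a gluing is a class in a third cohomology group.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Reutter~\cite{Reutter}, a complex fusion category carries at most one unitary structure. What remains is to decide which fusion categories carry one at all. Pseudo-unitarity is necessary, and it is not known whether it is sufficient. This is open even for representation categories of semisimple Hopf algebras, where it becomes Andruskiewitsch's question~\cite{Andr} of whether every such algebra is a Kac algebra. Without pseudo-unitarity, not even an indefinite Hermitian structure need exist~\cite{Yang}.

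There are few general existence results. Galindo, Hong and Rowell~\cite{GHR} treated extensions by finite groups and deduced that weakly group-theoretical categories are unitarizable. Carpi, Gaudio, Giorgetti and Hillier~\cite{CGGH} and Giorgetti, Yuan and Zhao~\cite{GYZ} unitarized module categories, so that unitarizability is a Morita invariant. Recently, Galindo~\cite[Prop 5.5]{Galindo} showed that an object $x$ of a \emph{braided} fusion category generates a unitarizable category if $x\otimes x^*$ does.

Here we prove that existence is a local question: it can be checked separately on each member of a generating family, with no hypothesis on how the members interact. This extends the results of~\cite{GHR,Galindo} just mentioned. It does not settle whether every pseudo-unitary fusion category is unitarizable, but it restricts the shape of a minimal counterexample.

\subsection*{Unitarizable generators}

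\begin{maintheorem}\label{thm:main}
A multifusion category which is generated by unitarizable multifusion subcategories is unitarizable.
\end{maintheorem}

The proof is completed in Section~\ref{sec:gluing}. We let the subcategories act on the ambient category from the left and from the right. By~\cite{GYZ}, any one left action and any one right action can be unitarized together. By Reutter's uniqueness argument, the resulting inner products depend on the chosen pair only through positive scalars. The main point is to remove these scalars for all pairs at once, which we do by comparing determinants. A criterion in the spirit of Ocneanu's biunitary connections then produces the $*$-structure.

Write $\langle x\rangle$ for the fusion subcategory generated by an object $x$. Theorem~\ref{thm:main} turns unitarizability into a property of single objects which is stable under tensor products.

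\begin{maintheorem}\label{thm:radical}
Every fusion category $\cB$ has a largest unitarizable fusion subcategory $\cB^{\mathrm u}$. An object $x$ lies in $\cB^{\mathrm u}$ if and only if $\langle x\otimes x^*\rangle$ is unitarizable.
\end{maintheorem}

\begin{maincor}\label{cor:small}
A pseudo-unitary fusion category generated by simple objects of dimension less than $2$ is unitarizable.
\end{maincor}

Both statements are proven in Section~\ref{sec:radical}. If $\cB$ is graded by a finite group, then $x\otimes x^*$ has trivial degree for every simple $x$. Hence Theorem~\ref{thm:radical} contains the case of graded extensions.

\subsection*{Extensions}

Unitarizability descends along a tensor functor provided that it holds for the kernel, in the following wide sense.

\begin{maintheorem}\label{thm:descent}
Let $F:\cB\to\cD$ be a tensor functor from a fusion category to a unitarizable multifusion category. Let $\cA\subseteq\cB$ be generated by the simple objects $x$ with $\Hom(F(x),1)\neq0$. If $\cA$ is unitarizable, then so is $\cB$.
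\end{maintheorem}

This applies to the exact sequences of Etingof and Gelaki~\cite{EG}, which for $\cM=\Vect$ are those of Brugui\`eres and Natale~\cite{BN}.

\begin{maincor}\label{cor:exact}
Let $\cA\to\cB\to\cC\boxtimes\End(\cM)$ be an exact sequence of fusion categories with respect to an $\cA$-module category $\cM$. Then $\cB$ is unitarizable if and only if $\cA$ and $\cC$ are.
\end{maincor}

The proofs, given in Section~\ref{sec:descent}, apply Theorem~\ref{thm:main} to a Morita dual of $\cB$.

\subsection*{Kac algebras}

We call a finite-dimensional complex Hopf algebra a \emph{Kac algebra} if it admits a $\Cs$-involution for which the coproduct is a $*$-homomorphism.

\begin{maintheorem}\label{thm:kac}
A finite-dimensional semisimple complex Hopf algebra $H$ is a Kac algebra in each of the following cases.
\begin{itemize}
\item[a)] $H$ is generated as an algebra by Hopf subalgebras which are Kac algebras.
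\item[b)] $H$ has a normal Hopf subalgebra $K$ such that $K$ and $H/HK^+$ are Kac algebras.
\end{itemize}
\end{maintheorem}

Theorem~\ref{thm:kac} is proven in Section~\ref{sec:kac}. For abelian extensions, part b) goes back to Masuoka~\cite{Masuoka}. It follows that a counterexample of least dimension to Andruskiewitsch's question is a simple Hopf algebra, and that all of its proper Hopf subalgebras lie in a single proper one. The same holds for its dual.

\subsection*{The cohomological obstruction}

Reutter interprets uniqueness as the vanishing of groups analogous to $H^1(G,\RR_{>0})$ and $H^2(G,\RR_{>0})$. Gluing is governed by the next degree. A positive dimension function $d$ on a semisimple category $\cB$ determines real cohomology groups $H^n(\cB,d)$, which reduce to $H^n(G,\RR)$ for $G$-graded vector spaces. The logarithmic determinant of the associator defines a class $\Omega(\cB,d)\in H^3(\cB,d)$; see Section~\ref{sec:class}.

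\begin{maintheorem}\label{thm:obstruction}
Let $\cB$ be a semisimple multitensor category, possibly with infinitely many simple objects, and let $d$ be a dimension function on $\cB$. Suppose that $\cB$ is generated by unitarizable multifusion subcategories. Then $\cB$ is unitarizable if and only if $\Omega(\cB,d)=0$.
\end{maintheorem}

This is the statement we prove in Section~\ref{sec:gluing}. Theorem~\ref{thm:main} follows because $H^3(\cB,d)=0$ for every multifusion category.

\begin{mainremark}
The obstruction does occur. Let $V$ be the group of diagonal $3\times3$ sign matrices of determinant one, and let $G=\ZZ^3\rtimes V$. Then $G$ is generated by involutions and $H^3(G,\RR)\cong\RR$. For a non-trivial class $[\omega]\in H^3(G,\RR_{>0})$, the category $\Vect_G^\omega$ is generated by unitarizable fusion subcategories but is not unitarizable.
\end{mainremark}

\section{Preliminaries}

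\subsection{Multitensor categories}

All categories are linear over $\CC$, and all module categories are semisimple. A \emph{semisimple multitensor category} is a rigid monoidal category with finite direct sums in which every object is a finite direct sum of simple objects, each with endomorphism algebra $\CC$. It is \emph{multifusion} if there are finitely many isomorphism classes of simple objects, and \emph{fusion} if moreover the unit is simple. It is \emph{unitarizable} if it is monoidally equivalent to a $\Cs$-tensor category. For $\Cs$-tensor categories and unitary module categories we use the definitions of~\cite{Reutter}.

We take $\cB$ to be strict and fix a set $\Irr(\cB)$ of representatives of its simple objects. The multiplicity of $n\in\Irr(\cB)$ in $z$ is written $[z:n]$. If $1=\bigoplus_i1_i$ is the decomposition of the unit, we put $\cB_{ij}=1_i\otimes\cB\otimes1_j$. Objects $x\in\cB_{ij}$ and $y\in\cB_{kl}$ are \emph{composable} if $j=k$. A product of composable non-zero objects is non-zero, because $1_j$ is a summand of $x^*\otimes x$.

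\emph{Subcategories} are full, contain $1$, and are closed under tensor products, duals, sums and summands. A family of subcategories \emph{generates} $\cB$ if every simple object is a summand of a tensor product of their objects. Unitarizability passes to subcategories, to the corners $\cB_{ii}$, to the monoidal opposite $\cB^\mop$ and to Deligne products.

\subsection{Module categories}

Let $\cM$ be a finitely semisimple module category over a multifusion category $\cU$. The category $\End_\cU(\cM)$ of module endofunctors is multifusion~\cite[Thm 2.18]{ENO}. Moreover, $\cM$ is the category $\cU_A$ of right modules over a separable algebra $A$, and its module endofunctors are given by $A$-bimodules~\cite[Sec 7.10, 7.11]{EGNO}. If no non-zero object of $\cU$ acts by zero, then $\cU$ is equivalent to the category of $\End_\cU(\cM)$-module endofunctors of $\cM$; this is the double centralizer theorem~\cite[Thm 7.12.11]{EGNO}.

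\begin{theorem}[{\cite[Thm 4.13]{GYZ}; see \cite[Cor 3.8]{CGGH} for fusion categories}]\label{thm:GYZ}
Let $\cU$ be a unitary multifusion category. Every separable algebra in $\cU$ is isomorphic to a special $\Cs$-Frobenius algebra. Consequently, every finitely semisimple $\cU$-module category $\cM$ is equivalent to a unitary module category, and $\End_\cU(\cM)$ is unitarizable.
\end{theorem}

A tensor functor is \emph{dominant} if every object of its target is a summand of an object in its image.

\begin{cor}\label{cor:morita}
Let $\cU$, $\cD$ and $\cK$ be multifusion categories.
\begin{itemize}
\item[a)] If $F:\cU\to\cD$ is dominant, then right multiplication identifies $\cD^\mop$ with a subcategory of $\End_\cU(\cD)$. In particular, $\cD$ is unitarizable if $\cU$ is.
\item[b)] If $\cK$ is indecomposable and $\cK_{11}$ is unitarizable, then $\cK$ is unitarizable.
\end{itemize}
\end{cor}
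\begin{proof}
A $\cU$-module transformation $t:(-\otimes y)\Rightarrow(-\otimes y')$ satisfies $t_z=\id_z\otimes t_1$ for $z$ in the image of $F$, and hence for all $z$. This proves a). For b), apply the double centralizer theorem to $\cM=\cK\otimes1_1$, for which $\End_\cK(\cM)\simeq\cK_{11}^\mop$.
\end{proof}

\subsection{Dimension functions and averages}

A \emph{weight} of $\cB_{ij}$ is a non-zero finite combination $z=\sum z_n n$ of simple objects of $\cB_{ij}$ with real coefficients $z_n\geq0$. Weights are multiplied in the Grothendieck ring, and the product of composable weights is a weight. A \emph{dimension function} is a map $d:\Irr(\cB)\to\RR_{>0}$ whose linear extension satisfies $d(xy)=d(x)d(y)$ for composable $x,y$.

\begin{prop}\label{prop:PF}
Let $\cA$ be a multifusion category. For each index $j$ there are a weight $\rho_j$ of some $\cA_{jo}$ and a weight $\sigma_j$ of some $\cA_{oj}$ such that, for every weight $x$ of $\cA_{ij}$,
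\[
x\rho_j\in\RR_{>0}\,\rho_i,\qquad \sigma_ix\in\RR_{>0}\,\sigma_j .
\]
Moreover, $\cA$ admits a dimension function.
\end{prop}
\begin{proof}
We may assume that $\cA$ is indecomposable. Let $T_i$ be the sum of the simple objects of $\cA_{ii}$. Left multiplication by $T_i$ on the Grothendieck group of $\cA_{ij}$ has a strictly positive matrix. By the Perron--Frobenius theorem there is, up to a positive factor, a unique weight $\rho_{ij}$ which is an eigenvector. For a weight $y$ of $\cA_{jk}$, the weight $\rho_{ij}y$ is again an eigenvector of $T_i$, and so is a positive multiple of $\rho_{ik}$.

Taking $y=T_j$ shows that $\rho_{ij}$ is also the Perron--Frobenius vector for right multiplication by $T_j$. By symmetry, $x\rho_{jk}$ is a positive multiple of $\rho_{ik}$. Now fix an index $o$, put $\rho_j=\rho_{jo}$ and $\sigma_j=\rho_{oj}$, and define $d$ by $x\rho_j=d(x)\rho_i$.
\end{proof}

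We drop the index from $\rho$ and $\sigma$, since composability determines it.

From now on, $\cB$ is a semisimple multitensor category with a dimension function $d$. A real function $f$ on $\Irr(\cB)$ is extended to weights by \emph{averaging}:
\[
f(z):=\frac1{d(z)}\sum_n z_n\,d(n)f(n).
\]
Functions of several composable simple objects are averaged in each variable. The value $f(z)$ does not change when $z$ is multiplied by a positive number. Since $d$ is multiplicative, the average of $m\mapsto f(xmy)$ over $z$ is $f(xzy)$. We may therefore substitute weights for simple objects in the linear identities below.

\subsection{Metrics and determinants}

A \emph{metric} $h$ on an object $z$ is a choice of a positive definite inner product $h_n$ on $\Hom(n,z)$ for each $n\in\Irr(\cB)$. A metric $g$ on a linear functor $G:\cB\to\cB$ is a choice of a metric $g_m$ on $G(m)$ for each $m\in\Irr(\cB)$. Together they define a metric $g\cdot h$ on $G(z)$, by declaring the isomorphism
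\begin{equation}\label{eq:decomp}
\bigoplus_m\Hom(n,G(m))\otimes\Hom(m,z)\longrightarrow\Hom(n,G(z)),\qquad u\otimes v\mapsto G(v)\circ u,
\end{equation}
to be unitary. Metrics $g$ on $G$ and $g'$ on $G'$ give the metric $(g\cdot g')_m=g\cdot g'_m$ on $GG'$, and $g\cdot(g'\cdot h)=(g\cdot g')\cdot h$.

Let $h,h'$ be metrics on a non-zero object $z\in\cB_{ij}$, and write $h'_n=h_n(-,p_n-)$. We set
\[
\Delta(h',h):=\frac1{2d(z)}\sum_nd(n)\log\det p_n .
\]
Then $\Delta(h'',h)=\Delta(h'',h')+\Delta(h',h)$. If $h'$ is obtained from $h$ by multiplying the norm on $\Hom(n,z)$ by $e^{f(n)}$, then $\Delta(h',h)=f(z)$.

\begin{prop}\label{prop:det}
Let $x,z,y$ be composable non-zero objects, and let $G=x\otimes-\otimes y$. Let $g,g'$ be metrics on $G$ and let $h,h'$ be metrics on $z$. With $\gamma(m):=\Delta(g'_m,g_m)$,
\[
\Delta(g'\cdot h',\,g\cdot h)=\Delta(h',h)+\gamma(z).
\]
\end{prop}
\begin{proof}
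Let $q_{n,m}$ be the operator comparing $g'_m$ with $g_m$ on $\Hom(n,G(m))$. Under~\eqref{eq:decomp}, the operator comparing $g'\cdot h'$ with $g\cdot h$ is $\bigoplus_mq_{n,m}\otimes p_m$. The logarithm of its determinant is
\[
\sum_m\big([G(m):n]\log\det p_m+[z:m]\log\det q_{n,m}\big).
\]
Multiply by $d(n)$, sum over $n$, and use $d(G(m))=d(x)d(m)d(y)$.
\end{proof}

\section{On the existence of unitary structure}

\subsection{A criterion for unitarizability}

It is enough to unitarize the associators which interchange left and right multiplication by generators. The following is a categorical form of the standard passage from biunitary connections to $\Cs$-tensor categories, as used for instance in~\cite{AH}.

\begin{prop}\label{prop:criterion}
Let $X$ be a family of objects of $\cB$ such that every simple object is a summand of a tensor product of members of $X$. Suppose that for each $x\in X$ we are given a metric $\ell_x$ on $x\otimes-$ and a metric $r_x$ on $-\otimes x$, and that
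\[
\ell_x\cdot r_y=r_y\cdot\ell_x
\]
as metrics on $x\otimes-\otimes y$ for all $x,y\in X$. Then $\cB$ is unitarizable.
\end{prop}
\begin{proof}
Let $\widehat\cB$ be the category whose objects are objects of $\cB$ with a metric, and whose morphisms are those of $\cB$. It is a $\Cs$-category, in which $t^*$ acts on each $\Hom(n,-)$ as the adjoint of $t$. By~\eqref{eq:decomp},
\[
L_x(z,h)=(x\otimes z,\ \ell_x\cdot h),\qquad R_x(z,h)=(z\otimes x,\ r_x\cdot h)
\]
are $*$-endofunctors of $\widehat\cB$. The hypothesis says that $L_xR_y=R_yL_x$.

Let $\widehat1$ be the unit object with any metric. For a word $w=x_1\cdots x_k$ in $X$, put $L_w=L_{x_1}\cdots L_{x_k}$, $R_w=R_{x_k}\cdots R_{x_1}$ and $\widehat w=L_w(\widehat1)$. The words form a strict monoidal category $\mathcal W$ with a fully faithful monoidal functor to $\cB$. We make $\mathcal W$ a $\Cs$-category by taking adjoints of morphisms $t:\widehat w\to\widehat{w'}$ in $\widehat\cB$.

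For a word $v$ we have $(\id_v\otimes t)^*=\id_v\otimes t^*$, because $L_v$ is a $*$-functor. To treat the other side, consider the two natural transformations $L_{w'}\Rightarrow L_w$ with components
\[
(t\otimes\id_z)^*\qquad\text{and}\qquad t^*\otimes\id_z\qquad(z\in\widehat\cB).
\]
The first is natural because it is the adjoint of a natural transformation between $*$-functors. They agree at $z=R_v(\widehat1)$, since $L_wR_v(\widehat1)=R_v(\widehat w)$ and $R_v$ is a $*$-functor. Every object of $\widehat\cB$ is a retract of a finite sum of objects $R_v(\widehat1)$, so they agree everywhere. Taking $z=\widehat v$ gives $(t\otimes\id_v)^*=t^*\otimes\id_v$ in $\mathcal W$.

Thus $\mathcal W$ is a $\Cs$-tensor category. So is its completion under orthogonal sums and self-adjoint projections, and this completion maps fully faithfully and monoidally to $\cB$. Every summand of $\widehat w$ is the image of a self-adjoint projection, so the functor is also essentially surjective.
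\end{proof}

\subsection{The determinant class}\label{sec:class}

For $n\geq1$, let $C^n(\cB,d)$ be the space of real functions on composable $n$-tuples of simple objects. Using averages, define
\begin{align*}
(\delta c)(x_1,\dots,x_{n+1})={}&c(x_2,\dots,x_{n+1})+\sum_{i=1}^n(-1)^ic(x_1,\dots,x_ix_{i+1},\dots,x_{n+1})\\
&+(-1)^{n+1}c(x_1,\dots,x_n).
\end{align*}
As for groups, $\delta^2=0$. We write $H^n(\cB,d)$ for the cohomology in degrees $n\geq2$. When the unit is simple, this is the Hochschild cohomology of the Grothendieck ring with coefficients in the character $d$.

Choose a metric $\nu_{x,y}$ on $x\otimes y$ for each composable pair of simple objects. By~\eqref{eq:decomp}, every bracketing of a product of simple objects then determines a metric on it. For example,
\[
\nu_{x(yz)}=\nu_{x,-}\cdot\nu_{y,z},\qquad \nu_{(xy)z}=\nu_{-,z}\cdot\nu_{x,y}.
\]
We put $\Omega_\nu(x,y,z):=\Delta(\nu_{x(yz)},\nu_{(xy)z})$.

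\begin{prop}\label{prop:class}
The cochain $\Omega_\nu$ is a cocycle, and its class $\Omega(\cB,d)\in H^3(\cB,d)$ does not depend on $\nu$. The class vanishes if and only if $\Omega_\nu=0$ for some $\nu$. It vanishes if $\cB$ is unitarizable, and it vanishes if $\cB$ is multifusion.
\end{prop}
\begin{proof}
Compute $\Delta(\nu_{x(y(zw))},\nu_{((xy)z)w})$ along the two sides of the pentagon, applying Proposition~\ref{prop:det} to each edge. For instance, the edge from $(x(yz))w$ to $x((yz)w)$ corresponds to $G=x\otimes-\otimes w$ and $h=h'=\nu_{y,z}$, and it contributes $\Omega_\nu(x,yz,w)$. The result is
\[
\Omega_\nu(xy,z,w)+\Omega_\nu(x,y,zw)=\Omega_\nu(x,y,z)+\Omega_\nu(x,yz,w)+\Omega_\nu(y,z,w),
\]
that is, $\delta\Omega_\nu=0$.

For a second choice $\nu'$, put $\beta(x,y)=\Delta(\nu'_{x,y},\nu_{x,y})$. Proposition~\ref{prop:det} gives
\[
\Omega_{\nu'}(x,y,z)-\Omega_\nu(x,y,z)=\beta(y,z)+\beta(x,yz)-\beta(x,y)-\beta(xy,z)=\delta\beta(x,y,z).
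\]
Every $\beta\in C^2(\cB,d)$ arises in this way, by multiplying the norms of $\nu_{x,y}$ by $e^{\beta(x,y)}$. This proves the first two assertions.

A monoidal equivalence with a $\Cs$-tensor category gives inner products $\langle u,v\rangle=u^*v$ for which $\nu_{x(yz)}=\nu_{(xy)z}$, so that $\Omega_\nu=0$. Finally, suppose that $\cB$ is multifusion, and let $\rho$ be as in Proposition~\ref{prop:PF}. For any $3$-cocycle $c$, put $\beta(x,y)=c(x,y,\rho)$. Since $z\rho$ is a positive multiple of $\rho$, the identity $\delta c(x,y,z,\rho)=0$ reads $\delta\beta+c=0$. Hence $H^3(\cB,d)=0$.
\end{proof}

\subsection{Metrics from unitarizable subcategories}

Let $\cA\subseteq\cB$ be a unitarizable multifusion subcategory. We fix a monoidal equivalence between $\cA$ and a unitary multifusion category. As above, this gives metrics $\mu_{a,a'}$ on $a\otimes a'$ for $a,a'\in\Irr(\cA)$.

\begin{definition}
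A \emph{left metric} for $\cA$ is a family of metrics $\ell_{a,m}$ on $a\otimes m$, for $a\in\Irr(\cA)$ and $m\in\Irr(\cB)$, such that
\begin{equation}\label{eq:left}
\ell_{a,-}\cdot\ell_{a',m}=\ell_{-,m}\cdot\mu_{a,a'}\qquad\text{on }a\otimes a'\otimes m.
\end{equation}
A \emph{right metric} $r_{m,a}$ is a left metric in $\cB^\mop$. A left metric $\ell$ for $\cA$ and a right metric $r$ for a second such subcategory $\cA'$ are \emph{compatible} if
\begin{equation}\label{eq:compatible}
\ell_{a,-}\cdot r_{m,b}=r_{-,b}\cdot\ell_{a,m}\qquad\text{on }a\otimes m\otimes b
\end{equation}
for all $a\in\Irr(\cA)$, $m\in\Irr(\cB)$ and $b\in\Irr(\cA')$.
\end{definition}

For $f:\Irr(\cB)\to\RR$, let $\ell[f]$ be obtained from $\ell$ by multiplying the norm on $\Hom(n,a\otimes m)$ by $e^{f(n)-f(m)}$. Define $r[f]$ in the same way on $\Hom(n,m\otimes b)$. Replacing $\ell$ by $\ell[f]$ and $r$ by $r[f]$ multiplies both sides of~\eqref{eq:left}, and both sides of~\eqref{eq:compatible}, by the same factor on each $\Hom(n,-)$. Hence $\ell[f]$ is again a left metric, and
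\begin{equation}\label{eq:gauge}
(\ell,r)\text{ is compatible}\iff(\ell[f],r[f])\text{ is compatible}.
\end{equation}

\begin{prop}\label{prop:exist}
For any two unitarizable multifusion subcategories $\cA,\cA'\subseteq\cB$, possibly equal, there is a compatible pair consisting of a left metric for $\cA$ and a right metric for $\cA'$.
\end{prop}
\begin{proof}
Let $\cU$ and $\cU'$ be the chosen unitary models. Then $\cB$ is a module category over the unitary multifusion category $\cU\boxtimes\cU'^{\,\mop}$. It is the direct sum of the module subcategories generated by single simple objects, and each of these is finitely semisimple. By Theorem~\ref{thm:GYZ}, each summand is equivalent to a unitary module category.

Along these equivalences, pull back the inner product $\langle u,v\rangle=u^*v$ to the spaces $\Hom(n,a\otimes m)$ and $\Hom(n,m\otimes b)$. In a unitary module category the action is a $*$-functor and the coherence isomorphisms are unitary. Therefore both sides of~\eqref{eq:left} equal the pulled back metric on $a\otimes a'\otimes m$. The same argument applies to the right-handed version of~\eqref{eq:left} and to~\eqref{eq:compatible}.
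\end{proof}

The next proposition is Reutter's argument for the triviality of positive module auto-equivalences~\cite{Reutter}, rewritten for metrics.

\begin{prop}\label{prop:unique}
If $\ell$ and $\ell'$ are left metrics for $\cA$, then $\ell'=\ell[f]$ for some $f$. The same holds for right metrics.
\end{prop}
\begin{proof}
We work separately on each indecomposable $\cA$-module subcategory $\cM\subseteq\cB$. Each of these is finitely semisimple. Write $\ell'_{a,m}=\ell_{a,m}(-,p_{a,m}-)$, where $p_{a,m}$ is an automorphism of $a\otimes m$ which is positive for $\ell_{a,m}$. Extend $p$ to a natural automorphism of the action functor $\cA\times\cM\to\cM$. Comparing~\eqref{eq:left} for $\ell$ and $\ell'$ gives
\[
p_{a,a'\otimes m}\circ(\id_a\otimes p_{a',m})=p_{a\otimes a',m}.
\]
Hence $(\id_\cM,p)$ is a module auto-equivalence, and its $k$th power is $(\id_\cM,p^k)$.

The multifusion category $\End_\cA(\cM)$ has finitely many isomorphism classes of invertible objects. So there are $k\geq1$ and $\eta:\Irr(\cM)\to\CC^\times$ such that $p_{a,m}^k$ acts on $\Hom(n,a\otimes m)$ by the scalar $\eta(n)/\eta(m)$. As $p_{a,m}$ is positive, it acts by $|\eta(n)/\eta(m)|^{1/k}$. Take $f=\frac1{2k}\log|\eta|$.
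\end{proof}

\subsection{Gluing}\label{sec:gluing}

By Proposition~\ref{prop:unique}, the left metric produced in Proposition~\ref{prop:exist} depends on $\cA'$ only through a function $f$. We now fix this function by a rule which does not mention $\cA'$. Assume that $\Omega(\cB,d)=0$, and choose once and for all a family $\nu$ with $\Omega_\nu=0$.

\begin{definition}
A left metric $\ell$ is \emph{normalized} if $\Delta(\ell_{a,m},\nu_{a,m})$ depends only on $a$, as $(a,m)$ ranges over composable pairs. A right metric $r$ is \emph{normalized} if $\Delta(r_{m,b},\nu_{m,b})$ depends only on $b$.
\end{definition}

\begin{prop}\label{prop:normalize}
Every unitarizable multifusion subcategory $\cA\subseteq\cB$ has a normalized left metric and a normalized right metric.
\end{prop}
\begin{proof}
By symmetry it suffices to treat left metrics. Let $\ell$ be any left metric, and put
\[
u(a,m)=\Delta(\ell_{a,m},\nu_{a,m}),\qquad \kappa(a,a')=\Delta(\mu_{a,a'},\nu_{a,a'}).
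\]
Compare the left side of~\eqref{eq:left} with $\nu_{a(a'm)}$ and the right side with $\nu_{(aa')m}$. Since $\Omega_\nu=0$, Proposition~\ref{prop:det} gives
\[
u(a',m)+u(a,a'm)=\kappa(a,a')+u(aa',m).
\]
Substitute for $a$ the weight $\sigma$ of $\cA$ from Proposition~\ref{prop:PF}, and define $f(m):=u(\sigma,m)$. As $\sigma a'$ is a positive multiple of $\sigma$, we obtain
\[
u(a',m)+f(a'm)-f(m)=\kappa(\sigma,a').
\]
The left side is $\Delta(\ell[f]_{a',m},\nu_{a',m})$, and the right side depends only on $a'$. So $\ell[f]$ is normalized.
\end{proof}

\begin{prop}\label{prop:compatible}
Any normalized left metric $\ell$ for $\cA$ is compatible with any normalized right metric $r$ for $\cA'$.
\end{prop}
\begin{proof}
By Propositions~\ref{prop:exist} and~\ref{prop:unique} and by~\eqref{eq:gauge}, there is a function $f$ such that $(\ell[f],r)$ is compatible.

Let $a,m,b$ be composable, and write $\alpha(a)=\Delta(\ell_{a,m},\nu_{a,m})$ and $\alpha'(b)=\Delta(r_{m,b},\nu_{m,b})$. Since $\ell$ and $r$ are normalized, Proposition~\ref{prop:det} shows that
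\[
\Delta(\ell_{a,-}\cdot r_{m,b},\ \nu_{a(mb)})=\alpha(a)+\alpha'(b)=\Delta(r_{-,b}\cdot\ell_{a,m},\ \nu_{(am)b}).
\]
Together with $\Omega_\nu=0$, this gives $\Delta(\ell_{a,-}\cdot r_{m,b},\ r_{-,b}\cdot\ell_{a,m})=0$. Next, Proposition~\ref{prop:det} also gives
\begin{align*}
\Delta(\ell[f]_{a,-}\cdot r_{m,b},\ \ell_{a,-}\cdot r_{m,b})&=f(amb)-f(mb),\\
\Delta(r_{-,b}\cdot\ell[f]_{a,m},\ r_{-,b}\cdot\ell_{a,m})&=f(am)-f(m).
\end{align*}
The first arguments of $\Delta$ in these two lines are equal, because $(\ell[f],r)$ is compatible. Therefore
\begin{equation}\label{eq:box}
f(amb)-f(am)-f(mb)+f(m)=0 .
\end{equation}

In~\eqref{eq:box}, substitute the weight $\sigma$ of $\cA$ for $a$ and the weight $\rho$ of $\cA'$ for $b$. This shows that $f=f_L+f_R$, where
\[
f_L(m):=f(\sigma m)-f(\sigma m\rho),\qquad f_R(m):=f(m\rho).
\]
By Proposition~\ref{prop:PF}, $f_L(am)=f_L(m)$ and $f_R(mb)=f_R(m)$.

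Write $n\sim m$ if $n$ is a summand of $a\otimes m$ for some $a\in\Irr(\cA)$. This is an equivalence relation with finite classes. Choose $m$ to maximize $f_L$ in its class. The number $f_L(am)$ is an average with positive coefficients of the values of $f_L$ on the summands of $a\otimes m$, and it equals this maximum. Hence $f_L$ is constant on the class. It follows that $\ell[f_L]=\ell$. In the same way, $r[f_R]=r$.

We conclude that $(\ell[f],r)=(\ell[f_R],r[f_R])$. By~\eqref{eq:gauge}, the pair $(\ell,r)$ is compatible.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:obstruction}]
If $\cB$ is unitarizable, then $\Omega(\cB,d)=0$ by Proposition~\ref{prop:class}. Conversely, assume that $\Omega(\cB,d)=0$, and let $(\cA_s)_{s\in S}$ be the generating family. Using Proposition~\ref{prop:normalize}, choose a normalized left metric $\ell^s$ and a normalized right metric $r^s$ for each $\cA_s$. By Proposition~\ref{prop:compatible}, $\ell^s$ is compatible with $r^t$ for all $s,t\in S$. Hence Proposition~\ref{prop:criterion} applies to the disjoint union $X=\bigsqcup_s\Irr(\cA_s)$. This proves Theorem~\ref{thm:obstruction}.

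A multifusion category has a dimension function by Proposition~\ref{prop:PF}, and its determinant class vanishes by Proposition~\ref{prop:class}. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Applications}

\subsection{The largest unitarizable subcategory}\label{sec:radical}

For a fusion category $\cB$, let $\Mat_2(\cB)$ be the multifusion category of $2\times2$ matrices of objects of $\cB$. For a non-zero object $x\in\cB$, let $\cK(x)\subseteq\Mat_2(\cB)$ be the subcategory generated by $x$ placed in the entry $(1,2)$. It is indecomposable, and $\cK(x)_{11}=\langle x\otimes x^*\rangle$.

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
Let $\cB^{\mathrm u}$ be the subcategory generated by all unitarizable fusion subcategories of $\cB$. It is unitarizable by Theorem~\ref{thm:main}. In particular, $\langle x\otimes x^*\rangle$ is unitarizable for $x\in\cB^{\mathrm u}$.

Conversely, suppose that $x\neq0$ and that $\langle x\otimes x^*\rangle$ is unitarizable. By Corollary~\ref{cor:morita}b), so is $\cK(x)$. The subcategories $\cK(x)$ and $\Mat_2(\Vect)$ generate $\Mat_2(\langle x\rangle)$, which is therefore unitarizable by Theorem~\ref{thm:main}. So is its corner $\langle x\rangle$, and hence $x\in\cB^{\mathrm u}$.
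\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Give $\cB$ its spherical structure with positive dimensions~\cite[Prop 8.23]{ENO}. A simple object $x$ of dimension less than $2$ has dimension $2\cos(\pi/k)$ for some $k\geq3$ by Kronecker's theorem~\cite[Cor 3.3.16]{EGNO}. Its evaluation and coevaluation maps define a dominant tensor functor to $\cK(x)$ from the shaded Temperley--Lieb category with this loop value.

The Jones--Wenzl idempotents on $k-1$ strands have trace zero. Their images vanish, since non-zero objects of $\cB$ have positive dimension. The quotient by these idempotents is the multifusion category of Jones' $A_{k-1}$ subfactor~\cite{Jones}, which is unitary. By Corollary~\ref{cor:morita}a), $\cK(x)$ is unitarizable. Hence $x\in\cB^{\mathrm u}$ by Theorem~\ref{thm:radical}.
\end{proof}

\subsection{Descent along tensor functors}\label{sec:descent}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
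Replacing $\cD$ by the subcategory generated by the image of $F$, we may assume that $F$ is dominant. Let $I$ be the right adjoint of $F$. The algebra $A=I(1)$ lies in $\cA$, since $\Hom(x,A)=\Hom(F(x),1)$.

By~\cite[Thm 7.10.1]{EGNO}, $I$ induces an equivalence of left $\cB$-module categories $\cD\simeq\cB_A$. Under this equivalence, $F$ becomes $b\mapsto b\otimes A$ and $I$ becomes the forgetful functor. The objects of the multifusion category $\cE:=\End_\cB(\cD)$ are the functors $-\otimes_AM$ for $A$-bimodules $M$ in $\cB$. Consider two subcategories of $\cE$.
\begin{itemize}
\item Let $\cE_1$ consist of the functors of right multiplication by objects of $\cD$. By Corollary~\ref{cor:morita}a), it is equivalent to $\cD^\mop$ and hence unitarizable.
\item Let $\cE_2$ consist of the functors $-\otimes_AM$ with $M\in\cA$. It is equivalent to $\End_\cA(\cA_A)$ and hence unitarizable by Theorem~\ref{thm:GYZ}.
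\end{itemize}
Every bimodule is a quotient, and so a summand, of a free bimodule $A\otimes b\otimes A$. The corresponding module endofunctor of $\cD$ is
\[
y\longmapsto F(I(y)\otimes b)\cong FI(y)\otimes F(b).
\]
This is the composite of $FI=-\otimes_A(A\otimes A)$, which lies in $\cE_2$, and right multiplication by $F(b)$, which lies in $\cE_1$. Thus $\cE_1$ and $\cE_2$ generate $\cE$, and $\cE$ is unitarizable by Theorem~\ref{thm:main}. By the double centralizer theorem and Theorem~\ref{thm:GYZ}, so is $\cB\simeq\End_\cE(\cD)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Exactness in the sense of~\cite{EG} means that the functor $F:\cB\to\cC\boxtimes\End(\cM)$ is dominant, that $\cA$ is the subcategory of objects mapped into $1\boxtimes\End(\cM)$, and that a simple object lies in $\cA$ whenever its image has a non-zero summand in $1\boxtimes\End(\cM)$. In particular, $\cA$ contains every simple $x$ with $\Hom(F(x),1)\neq0$.

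If $\cA$ and $\cC$ are unitarizable, Theorem~\ref{thm:descent} therefore shows that $\cB$ is. Conversely, if $\cB$ is unitarizable, then so are its subcategory $\cA$ and, by Corollary~\ref{cor:morita}a), the corner $\cC$ of $\cC\boxtimes\End(\cM)$.
\end{proof}

\subsection{Kac algebras}\label{sec:kac}

We use the following known translation (see~\cite{GHR,CGGH}). A semisimple Hopf algebra $H$ is a Kac algebra if and only if $\Rep(H)$ is unitarizable. Indeed, the $*$-representations of a Kac algebra form a unitary model of $\Rep(H)$. Conversely, given a unitary model, Theorem~\ref{thm:GYZ} applied to the module category $\Vect$ makes the forgetful functor unitary. Its endomorphism algebra $H$ is then a $\Cs$-algebra with $*$-preserving coproduct. The dual of a Kac algebra is a Kac algebra, so the same criterion holds for the category of $H$-comodules.

\begin{proof}[Proof of Theorem~\ref{thm:kac}]
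For a), recall that Hopf subalgebras of $H$ correspond bijectively, and in an inclusion-preserving way, to fusion subcategories of the category of $H$-comodules. So this category is generated by unitarizable subcategories, and Theorem~\ref{thm:main} applies.

For b), consider the restriction functor $\Rep(H)\to\Rep(K)$, whose target is unitarizable. Let $x$ be a simple $H$-module with $\Hom_K(x,\CC)\neq0$, so that $K^+x\neq x$. Normality gives $HK^+=K^+H$, so $K^+x$ is an $H$-submodule of $x$. It is therefore zero, and $x$ belongs to the unitarizable subcategory $\Rep(H/HK^+)$. By Theorem~\ref{thm:descent}, $\Rep(H)$ is unitarizable.
\end{proof}

\end{document}
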